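\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}[section]
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\bX{\bar X}
\def\bP{\bar P}
\def\ve{\varepsilon}
\def\vs{\varsigma}
\def\cT{{\cal T}}
\def\cF{{\cal F}}
\def\cG{{\cal G}}
\def\cB{{\cal B}}
\def\HR{\mathbf{(R)}}
\def\HM{\mathbf{(M)}}
\def\HN{\mathbf{(N)}}
\def\HS{\mathbf{(Sym)}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{Euler scheme in a frozen random medium:\\ Loss of homogenization and sharp time horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper deals with the long-time behaviour of the Euler scheme of a reversible diffusion in a stationary random medium which does not depend on time. The diffusion homogenizes, and simulating it is a standard way to compute its effective diffusivity. We show that, in contrast with the periodic case, this method is not consistent uniformly in time. In dimension one, for smooth uniformly elliptic media with finite range of dependence and under an explicit non-degeneracy condition, the scheme with any small step $h$ is either transient or localized at scale $(\log n)^2$, with Sinai's limit law. The second case always occurs when the law of the medium is symmetric, and the numerical diffusivity is then zero. In that case the scheme reproduces the homogenized limit on a time horizon $T$ if and only if $T\ll h^{-4}$ for multiplicative noise, and $T\ll h^{-8}$ for additive noise. At the critical horizon it converges to a Brox diffusion. In every dimension $d\ge2$, we construct an isotropic potential with stretched exponential mixing in which the scheme, for every small step, moves more slowly than any power of time.
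\end{abstract}

{\footnotesize \textit{Mathematics Subject Classification:} Primary 65C30, 60K37. Secondary 60F17, 35B27.}

\section{Introduction}

Let $a:\R^d\to(0,+\infty)$ and $V:\R^d\to\R$ be smooth functions, bounded together with their derivatives, with $\inf a>0$. We consider the diffusion
\begin{equation}\label{eq:sde}
dX_t=b(X_t)\,dt+\sqrt{2a(X_t)}\,dW_t,\qquad X_0=0,\qquad b=\nabla a-a\nabla V,
\end{equation}
where $W$ is a standard Brownian motion. Its generator $e^{V}{\rm div}(ae^{-V}\nabla\,\cdot\,)$ is symmetric in $L^2(e^{-V}dx)$. The pair $\omega=(a,V)$, called the \emph{medium}, is a stationary ergodic random field independent of $W$. It is \emph{frozen}, in the sense that it does not depend on time. A classical result of stochastic homogenization (see \cite{PV81,Osa83,KLO12}) states that $(T^{-1/2}X_{Tt})_{t\ge0}$ converges in law, as $T\to+\infty$, to a Brownian motion with a deterministic positive definite covariance $2D$. When $d=1$,
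\begin{equation}\label{eq:D}
D=\frac1{c_+c_-},\qquad c_+=\E\Big[\frac{e^{V(0)}}{a(0)}\Big],\qquad c_-=\E\big[e^{-V(0)}\big].
\end{equation}

The Euler scheme of \eqref{eq:sde} with step $h>0$ is defined by $\bX_0=0$ and
\begin{equation}\label{eq:euler}
\bX_{n+1}=\bX_n+h\,b(\bX_n)+\sqrt{2h\,a(\bX_n)}\,Z_{n+1},\qquad n\ge0,
\end{equation}
where the $Z_n$ are i.i.d.\ with law ${\cal N}(0,I_d)$ and independent of $\omega$. For $a\equiv1$ (\emph{additive} noise), this is the unadjusted Langevin algorithm in the landscape $V$. For $V\equiv0$, it is the particle tracking method of hydrology and oceanography \cite{LFT96,Vis97}. Large-scale transport is computed by running \eqref{eq:euler} for a long time and measuring the mean square displacement. This leads to the following question.

\smallskip
\centerline{\emph{Does the scheme with a small fixed step homogenize, with a diffusivity close to $D$?}}
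\smallskip

Positive answers are known when the medium seen from the particle mixes exponentially fast. In a periodic medium the scheme projects onto a Markov chain on a torus, to which the long-time weak error theory applies \cite{TT90,MST10}. Error bounds on the effective diffusivity have been obtained for Metropolized schemes in periodic potentials \cite{FHS15}, and for splitting schemes in periodic flows \cite{WXZ21} and in random flows which decorrelate in time \cite{LWXZ20}. The difficulties of the Euler scheme reported in \cite{PSZ09} concern a vanishing molecular diffusivity, whereas the ellipticity is fixed here. For frozen random media, the Monte Carlo method is analyzed in \cite{GM13} in the case of reversible lattice walks, which are simulated exactly. To our knowledge, the effect of time discretization in a frozen random medium has remained open. The medium seen from the particle then has no spectral gap, and since \eqref{eq:euler} is not reversible, no invariant measure is available either.

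We answer the question in the negative. The scheme behaves as if the potential $V$ had been replaced by $V+\Phi_h$, where in dimension one
\[
\Phi_h(x)=h^k\int_0^x\big(\rho(y)+O(h)\big)\,dy .
\]
Here $k=1$ for multiplicative noise, $k=2$ for additive noise, and $\rho$ is an explicit local function of the medium, equal to $-\frac16V'(V'')^2$ in the additive case. In general $\rho$ is not the derivative of a bounded function, so that $\Phi_h$ is unbounded. A periodic medium may also produce a linear $\Phi_h$, that is, a spurious drift, but this effect disappears under a reflection symmetry. In a random medium, symmetry of the law only cancels the \emph{mean} of $\Phi_h$. Its fluctuations remain, and they trap the scheme. For non-degenerate symmetric media with finite range of dependence, we prove (Theorem~\ref{thm:fixed}) that

\smallskip
\centerline{$\bX_n$ is of order $h^{-2k}(\log n)^2$ as $n\to+\infty$, for every small $h$,}
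\smallskip
\noindent and (Theorem~\ref{thm:horizon}) that the homogenized limit is reproduced on a horizon $T=nh$ exactly when

\smallskip
\centerline{$Th^4\to0$ in the multiplicative case,\qquad $Th^8\to0$ in the additive case.}
\smallskip
\noindent The obstruction is not confined to dimension one. In every dimension, it occurs in some isotropic media with stretched exponential mixing (Theorem~\ref{thm:multi}).

The $(\log n)^2$ behaviour was discovered by Sinai \cite{Sin82} for nearest-neighbour walks, and the limit law was computed by Kesten \cite{Kes86} and, independently, by Golosov. It was extended to diffusions in a Brownian potential by Brox \cite{Bro86}, and to lattice walks with bounded jumps by Bolthausen and Goldsheid \cite{BG08}. The convergence of weakly disordered Sinai walks to the Brox diffusion is due to Seignourel \cite{Sei00} (see \cite{GGT24} for rates). These results do not cover \eqref{eq:euler}, which has a continuous state space and unbounded jumps, and they do not say whether a discretization creates a random force. The closest idea comes from physics: Ben Dor, Woillez, Kafri, Kardar and Solon \cite{BWKKS19} showed that a bounded random potential acts on run-and-tumble particles as a sequence of random ratchets, which leads to Sinai diffusion. We prove that the discretization error of an equilibrium dynamics has the same effect. The use of rare large traps in higher dimension goes back to Bramson and Durrett \cite{BD88}. Our traps have no confining effect on the diffusion itself.

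The density $\rho$ is found by a one-step weak error expansion, in the spirit of \cite{TT90,DF12}. Such an expansion cannot suffice, because at any order the remainder could dominate the fluctuations of $\int\rho$ at large distances. Our main tool is an \emph{exact} increasing harmonic function of the scheme. We construct it by moving two derivatives onto the Gaussian kernel, which turns the equation for its logarithmic derivative into a fixed point problem for a strict contraction, uniformly in $h$. This shows that the remainder is a stationary and almost local function of the medium.

Section~\ref{sec:main} contains the assumptions, the statements and some examples. The harmonic function and its first consequences are the subject of Section~\ref{sec:tool}. The theorems are proved in Section~\ref{sec:proofs}, and some auxiliary proofs are postponed to the appendices.

\medskip
\noindent{\sc Notations.}

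\noindent -- $\P$ and $\E$ refer to the joint law of the medium and of the noise. When the medium is fixed and the scheme starts from $x$, we write $P_x$ and $E_x$. The symbol $E$ alone denotes integration with respect to a standard Gaussian variable $Z$.

\noindent -- In dimension one, $\Delta=\Delta(x)=hb(x)+\sqrt{2ha(x)}\,Z$ and $\bP f(x)=E f(x+\Delta)$.

\noindent -- $\|\cdot\|$ is the supremum norm and $[\,\cdot\,]_{\rm Lip}$ the Lipschitz constant.

\noindent -- $\cF_A$ is the $\sigma$-field generated by the restriction of the medium to $A$.

\noindent -- $\Rightarrow$ denotes convergence in law, locally uniformly in the case of processes.

\noindent -- $C$ and $c$ are positive constants which may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$.

\section{Main Results}\label{sec:main}
\subsection{Assumptions}

Except in Theorem~\ref{thm:multi} and its proof, $d=1$. We use a regularity assumption and a mixing assumption.

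\medskip
\noindent$\HR$: The functions $a$ and $V$ are ${\cal C}^\infty$, and there are deterministic constants $\underline a>0$ and $(K_j)_{j\ge0}$ such that $a\ge\underline a$ and $\|a^{(j)}\|+\|V^{(j)}\|\le K_j$ for every $j\ge0$.

\medskip
\noindent$\HM$: The medium is stationary, and $\cF_A$ and $\cF_B$ are independent whenever $\dist(A,B)\ge1$.

\medskip
\noindent Some statements also involve the following symmetry.

\medskip
\noindent$\HS$: The fields $(a(x),V(x))_{x\in\R}$ and $(a(-x),V(-x))_{x\in\R}$ have the same law.

\medskip
Set $u=-b/a=(V-\log a)'$. We define the \emph{order} $k$ and the \emph{ratchet density} $\rho$ by
\begin{equation}\label{eq:rho}
\begin{cases}
k=2,\quad\rho=-\frac16\,V'\,(V'')^2&\mbox{in the additive case }a\equiv1,\\[2pt]
k=1,\quad\rho=\frac12\,(a'+b)\,u'&\mbox{otherwise (multiplicative case).}
\end{cases}
\end{equation}
The mean and the asymptotic variance of $\rho$ are denoted by
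\[
\bar\rho=\E\,\rho(0),\qquad \vs^2=\int_\R{\rm Cov}\big(\rho(0),\rho(x)\big)\,dx .
\]
Since $\rho$ changes sign under reflection, $\HS$ implies $\bar\rho=0$. Our non-degeneracy assumption is

\medskip
\noindent$\HN$: $\bar\rho\ne0$ or $\vs>0$.

\medskip
\noindent It excludes only very rigid media, as the next result shows (see Appendix~\ref{app:B} for the proof).

\begin{prop}\label{prop:N}
Assume $\HR$ and $\HM$. Then $\HN$ fails if and only if there is a deterministic constant $C$ such that $\sup_{x\in\R}|\int_0^x\rho|\le C$ almost surely.
\end{prop}

\subsection{Main results}

Let $\cB$ be a two-sided standard Brownian motion. We denote by $\mathfrak m$ the position of the bottom of its valley of depth $1$ around the origin (see Section~\ref{sec:fixed}). By \cite{Kes86}, $\mathfrak m$ has density $\frac2\pi\sum_{j\ge0}\frac{(-1)^j}{2j+1}\exp\big(-\frac{(2j+1)^2\pi^2}{8}|x|\big)$.

\begin{thm}[Fixed step]\label{thm:fixed}
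Assume $\HR$, $\HM$ and $\HN$. There exist $h_0>0$ and, for $h\in(0,h_0]$, deterministic numbers
\[
m_h=h^k\big(\bar\rho+O(h)\big),\qquad \vs_h=h^k\big(\vs+O(h)\big),
\]
with $m_h=0$ under $\HS$, such that the following holds.

\smallskip
\noindent$(a)$ If $m_h\neq0$, then $\bX_n\to-{\rm sign}(m_h)\,\infty$ almost surely.

\smallskip
\noindent$(b)$ If $m_h=0$, then $\vs_h>0$ and, under $\P$,
\[
\frac{\vs_h^2\,\bX_n}{(\log n)^2}\Rightarrow\mathfrak m\quad\mbox{as }n\to+\infty .
\]
Moreover, $\E\max_{j\le n}\bX_j^2\le C_h(\log n)^6$ for every $n\ge2$.
\end{thm}

Thus $\bX_n/\sqrt n$ never converges to a non-degenerate centered Gaussian law. In a symmetric medium satisfying the assumptions of the theorem,
\[
\lim_{n\to+\infty}\frac{\E\,\bX_n^2}{2nh}=0\quad\mbox{for every }h\le h_0,\qquad\mbox{whereas } D>0.
\]

We now determine for how long the scheme can be trusted. For a horizon $T>0$, set
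\[
Y^{h,T}_t=T^{-1/2}\,\bX_{\lfloor tT/h\rfloor},\qquad t\ge0 .
\]
For a continuous function $U$, let $Y^U$ be the diffusion starting from $0$ with generator $De^{U}\frac{d}{dx}\big(e^{-U}\frac{d}{dx}\big)$. The homogenized limit of \eqref{eq:sde} is $Y^0=\sqrt{2D}\,W$. If $U$ is a non-zero multiple of $\cB$, then $Y^U$ is a Brox diffusion, whose law is understood to be averaged over $\cB$.

\begin{thm}[Time horizon]\label{thm:horizon}
Assume $\HR$ and $\HM$, and let $h\to0$ and $T\to+\infty$.

\smallskip
\noindent$(a)$ Assume $\HS$, $\vs>0$ and $h^kT^{1/4}\to\lambda\in[0,+\infty]$. Then, under $\P$,
\[
Y^{h,T}\Rightarrow Y^{\lambda\vs\cB}\quad\mbox{if }\lambda<+\infty,\qquad Y^{h,T}\Rightarrow0\quad\mbox{if }\lambda=+\infty .
\]
In particular, under $\HS$ and $\vs>0$, $Y^{h,T}\Rightarrow\sqrt{2D}\,W$ if and only if $Th^{4k}\to0$.

\smallskip
\noindent$(b)$ Without any symmetry, if $h^kT^{1/2}\to\lambda\in[0,+\infty)$, then $Y^{h,T}\Rightarrow(\sqrt{2D}\,W_t-\lambda D\bar\rho\,t)_{t\ge0}$.
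\end{thm}

Our last result concerns the unadjusted Langevin algorithm in higher dimension.

\begin{thm}[Every dimension]\label{thm:multi}
Let $d\ge2$, $\theta\in(0,1)$ and $a\equiv1$. There exists a random potential $V$ on $\R^d$ with the following properties.

\smallskip
\noindent$(i)$ $V$ and each of its derivatives are bounded by deterministic constants, and the law of $V$ is invariant under all isometries of $\R^d$.

\smallskip
\noindent$(ii)$ If $F$ and $G$ are bounded by $1$ and measurable with respect to $\cF_A$ and $\cF_B$ respectively, then
\[
|{\rm Cov}(F,G)|\le C(1+\diam A)^d\exp\big(-c\,\dist(A,B)^\theta\big).
\]
$(iii)$ There is $h_0>0$ such that, for every $h\in(0,h_0]$ and some constant $C_h$,
\[
\P\Big(\max_{j\le n}|\bX_j|\le\exp\big(C_h(\log n)^\theta\big)\Big)\longrightarrow1\quad\mbox{as }n\to+\infty .
\]
\end{thm}

\begin{rem}
$\bullet$ By $(i)$ and $(ii)$, the medium of Theorem~\ref{thm:multi} is bounded and ergodic. Hence the diffusion \eqref{eq:sde} homogenizes in it, with $D>0$.

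\noindent$\bullet$ The scaling of Theorem~\ref{thm:horizon}$(b)$ is that of Lebowitz and Rost \cite{LR94} for a small external force. Here the force is created by the scheme.

\noindent$\bullet$ We do not settle the case of symmetric media with \emph{finite} range of dependence in dimension $d\ge2$. The results of \cite{BK91,SZ06} on small isotropic perturbations of the simple random walk and of Brownian motion suggest that the scheme is then diffusive, at least for isotropic media with $d\ge3$.
\end{rem}

\subsection{Applications}

Let $\psi\ge0$ be smooth with support in $(-\frac18,\frac18)$. From a Poisson process of intensity $1$ on $\R$, keep the points $y$ having no other point within distance $\frac14$. Attach independent fair signs $\epsilon_y$ to them and set $\Psi(x)=\sum_y\psi(\epsilon_y(x-y))$. The two media below satisfy $\HR$, $\HM$ and $\HS$. In both cases $\int_0^L\rho=J\sum_{y\in[0,L]}\epsilon_y+O(1)$, where $J$ is the integral of $\rho$ over one bump. Hence $\vs^2=e^{-1/2}J^2$.

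\medskip
\noindent$\rhd$ \textbf{Langevin algorithm among random bumps.} For $a\equiv1$ and $V=\Psi$, we have $J=-\frac16\int\psi'(\psi'')^2$. If $J\ne0$, the scheme lives at scale $h^{-4}(\log n)^2$ and the critical horizon is $h^{-8}$.

\medskip
\noindent$\rhd$ \textbf{Particle tracking with a random diffusivity.} For $V\equiv0$ and $a=1+\Psi$, an integration by parts gives $J=\frac12\int(\psi')^3(1+\psi)^{-2}$. If $J\ne0$, the scheme lives at scale $h^{-2}(\log n)^2$ and the critical horizon is $h^{-4}$.

\medskip
Both integrals are non-zero for a unimodal bump one flank of which has been sufficiently compressed. More generally, by Proposition~\ref{prop:N}, $\HN$ holds as soon as there is one periodic profile whose ratchet density has non-zero mean and which the medium approximates in ${\cal C}^2$, arbitrarily well and on arbitrarily long intervals, with positive probability.

\subsection{Roadmap of the proof}

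In Section~\ref{sec:scale} we construct the harmonic function, which defines the potential $\Phi_h$. In Section~\ref{sec:poisson} we use it to solve the Poisson equation of the scheme, with an error which is uniform on the whole line. Section~\ref{sec:fluct} gives an invariance principle for $\Phi_h$. Theorems~\ref{thm:fixed} and~\ref{thm:horizon} then follow from martingale arguments. For Theorem~\ref{thm:multi}, we apply the one-dimensional construction to a periodic profile, and we place radial copies of this profile in rare large balls.

\section{Toolbox and preliminary results}\label{sec:tool}

In Sections~\ref{sec:scale} and~\ref{sec:poisson}, the medium is any fixed pair $(a,V)$ satisfying the bounds in $\HR$. The constants, and the meaning of ``$h$ small'', depend only on these bounds.

\subsection{An exact scale function for the Euler scheme}\label{sec:scale}

For a bounded continuous function $w$, set
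\[
s_w(x)=\int_0^x\exp\Big(\int_0^yw\Big)dy,\qquad
{\cal E}_w(x,t)=\frac{s_w(x+t)-s_w(x)}{s_w'(x)}=\int_0^t\exp\Big(\int_x^{x+r}w\Big)dr,
\]
and
\begin{equation}\label{eq:F}
F_h[w](x)=\frac{\bP s_w(x)-s_w(x)}{h\,s_w'(x)}=\frac1h\,E\,{\cal E}_w(x,\Delta).
\end{equation}
The function $s_u$ is the scale function of the diffusion. We look for $w$ such that $F_h[w]=0$. The first lemma, proved in Appendix~\ref{app:A}, provides an approximate solution.

\begin{lem}[One-step weak error]\label{lem:weak}
There is a function $\chi_h$, given by a fixed polynomial in $h$, $a$, $u$ and the derivatives of $u$, such that
\[
\hat w=u+h^k\rho+h\chi_h'
\]
satisfies $\|F_h[\hat w]^{(j)}\|\le Ch^{k+1}$ for $j=0,1,2$ and $h\in(0,1]$.
\end{lem}

\begin{prop}\label{prop:scale}
For $h$ small, there is a unique continuous function $w_h$ such that $\|w_h-u\|\le1$ and $\bP s_{w_h}=s_{w_h}$. It satisfies
\begin{equation}\label{eq:wh}
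w_h=\hat w+h^{k+1}r_h,\qquad\|r_h\|\le C.
\end{equation}
If two media coincide on a bounded open interval $I$, their remainders $r_h$ and $\tilde r_h$ satisfy
\begin{equation}\label{eq:local}
|r_h(x)-\tilde r_h(x)|\le Ce^{-\dist(x,I^c)},\qquad x\in\R .
\end{equation}
\end{prop}

\begin{proof}
Let $R_0\ge\|u\|+1$ be a constant depending only on the bounds in $\HR$.

\smallskip
\noindent{\sc Step 1} (\emph{Fixed point formulation}). Set $\sigma=\sqrt{2ha}$ and $\kappa=2/\sigma^2=1/(ha)$. The transition density of the scheme is
\[
p(x,y)=\frac{e^{-z^2/2}}{\sqrt{2\pi}\,\sigma(x)},\qquad z=\frac{y-x-hb(x)}{\sigma(x)}.
\]
With $\alpha=a'/(2a)$, we have
\[
\partial_xz=-\frac{1+hb'}{\sigma}-\alpha z,\qquad\partial_x\log p=\frac{1+hb'}{\sigma}\,z+\alpha(z^2-1).
\]
Since $\partial_x^2p/p=(\partial_x\log p)^2+\partial_x^2\log p$, it follows that
\begin{equation}\label{eq:Pi}
\Pi(x,z):=\frac{\partial_x^2p}{p}-\kappa(x)=\frac{z^2-3+O\big(\sqrt h\,(1+z^4)\big)}{\sigma(x)^2}.
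\end{equation}
For $w$ continuous with $\|w\|\le R_0$, define the continuous function
\[
\cT w(x)=E\big[\Pi(x,Z)\,{\cal E}_w(x,\Delta)\big],
\]
and let $g=\bP s_w-s_w$. Using $\int\partial_x^2p(x,y)dy=0$ and $s_w''=ws_w'$, we obtain
\begin{equation}\label{eq:T}
\cT w=\frac{(\bP s_w)''-\kappa g}{s_w'}=w+\frac{g''-\kappa g}{s_w'} .
\end{equation}
So $g=0$ implies $\cT w=w$. Conversely, let $\cT w=w$. Then $g''=\kappa g$ and $|g(x)|\le Ce^{R_0|x|}$, and $\kappa>(R_0+1)^2$ for small $h$. For $\delta>0$, the functions $\pm g(x)-\delta\cosh((R_0+1)x)$ tend to $-\infty$ at infinity, and their second derivative is positive wherever they are positive. They are therefore non-positive. Letting $\delta\to0$ gives $g=0$.

\smallskip
\noindent{\sc Step 2} (\emph{Contraction}). Let $\|w\|,\|\tilde w\|\le R_0$, and assume that $|w-\tilde w|\le\phi$, where $\phi>0$ and $[\log\phi]_{\rm Lip}\le h^{-1/4}$. Then
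\[
|{\cal E}_w(x,t)-{\cal E}_{\tilde w}(x,t)|\le\phi(x)\,\frac{t^2}2\,e^{(R_0+h^{-1/4})|t|}.
\]
We have $\Delta=\sigma(x)(Z+O(\sqrt h))$. By \eqref{eq:Pi} and dominated convergence, uniformly in $x$ and in the medium,
\[
\tfrac12E\big[|\Pi(x,Z)|\,\Delta^2e^{(R_0+h^{-1/4})|\Delta|}\big]\longrightarrow\tfrac12E\big[|Z^2-3|\,Z^2\big]\quad\mbox{as }h\to0 .
\]
As $E[(Z^2-3)Z^2]=0$ and $(z^3e^{-z^2/2})'=(3-z^2)z^2e^{-z^2/2}$, this limit equals
\[
E\big[(3-Z^2)_+Z^2\big]=\frac{6\sqrt3\,e^{-3/2}}{\sqrt{2\pi}}=0.925\ldots
\]
Hence, for small $h$,
\begin{equation}\label{eq:contr}
|\cT w-\cT\tilde w|\le0.95\,\phi .
\end{equation}
Taking $\phi$ constant shows that $\cT$ is a contraction for the supremum norm.

\smallskip
\noindent{\sc Step 3} (\emph{Existence and expansion}). For $w=\hat w$ we have $g=hs_{\hat w}'F$ with $F=F_h[\hat w]$, so that \eqref{eq:T} reads
\[
\cT\hat w-\hat w=h\big(F''+2\hat wF'+(\hat w'+\hat w^2)F\big)-F/a .
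\]
By Lemma~\ref{lem:weak}, $\|\cT\hat w-\hat w\|\le Ch^{k+1}$. Since $\|\hat w-u\|\le Ch$, the condition $\|w-u\|\le1$ implies $\|\cT w-u\|\le0.95+Ch\le1$. Banach's theorem and Step~1 give the existence and uniqueness of $w_h$. Moreover $\|w_h-\hat w\|\le20\|\cT\hat w-\hat w\|$, which is \eqref{eq:wh}.

\smallskip
\noindent{\sc Step 4} (\emph{Locality}). Let $\phi(x)=\exp(-h^{-1/4}\dist(x,I^c))$ and $M=\|(w_h-\tilde w_h)/\phi\|<+\infty$. For a given $w$, the value $\cT w(x)$ depends on the medium only through its derivatives at $x$. So \eqref{eq:contr} gives $|w_h-\tilde w_h|\le0.95M\phi$ on $I$. Outside $I$, $|w_h-\tilde w_h|\le2R_0=2R_0\phi$. Therefore $M\le2R_0$. The function $\hat w$ is the same on $I$ for both media. When $\dist(x,I^c)\ge1$, we thus get
\[
|r_h(x)-\tilde r_h(x)|\le2R_0h^{-k-1}\phi(x)\le Ce^{-\dist(x,I^c)} .
\]
When $\dist(x,I^c)<1$, \eqref{eq:local} follows from \eqref{eq:wh}.
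\end{proof}

We define the \emph{potential created by the scheme} and the normalized scale function by
\begin{equation}\label{eq:Phi}
\Phi_h(x)=h^k\int_0^x(\rho+hr_h),\qquad s(x)=\int_0^x\frac1a\,e^{V+\Phi_h+h\chi_h}.
\end{equation}
By \eqref{eq:wh}, $s''=w_hs'$. Hence $s$ is a multiple of $s_{w_h}$ and $\bP s=s$. Note also that $s'\asymp e^{\Phi_h}$ and $[\Phi_h]_{\rm Lip}\le C$.

\subsection{The Poisson equation}\label{sec:poisson}

For $x_0\in\R$ and a bounded Lipschitz function $g$, let
\[
G_{x_0}g(x)=\int_{x_0}^xs'(y)\int_{x_0}^y\frac{g(z)}{a(z)s'(z)}\,dz\,dy .
\]
The functions $s$ and $G_{x_0}g$ grow at most exponentially, while $\bX_n$ has Gaussian tails. All the expectations below are therefore finite.

\begin{lem}\label{lem:poisson}
For $h$ small, $f=G_{x_0}g$ satisfies $\|\bP f-f-hg\|\le Ch^{3/2}(\|g\|+[g]_{\rm Lip})$.
\end{lem}

\begin{proof}
Write $f'=s'q$. Then
\[
f(x+\Delta)-f(x)=q(x)\big(s(x+\Delta)-s(x)\big)+\int_x^{x+\Delta}\!\!\int_x^y\frac{g(z)}{a(z)}\,\frac{s'(y)}{s'(z)}\,dz\,dy .
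\]
The first term has mean exactly zero, however large $q(x)$ is. In the second, the integrand differs from $g(x)/a(x)$ by at most $C(\|g\|+[g]_{\rm Lip})|\Delta|e^{R_0|\Delta|}$. We conclude with $\frac12E\Delta^2=ha(x)+O(h^2)$.
\end{proof}

The function $\varphi_{x_0}=G_{x_0}1$ is non-negative and monotone on each side of $x_0$. For $h$ small,
\begin{equation}\label{eq:phi}
\frac h2\le\bP\varphi_{x_0}-\varphi_{x_0}\le2h,\qquad\varphi_{x_0}(x)\asymp\int_{x_0}^x\!\int_{x_0}^ye^{\Phi_h(y)-\Phi_h(z)}\,dz\,dy .
\end{equation}
Optional stopping gives, for $y_-<x_0<y_+$ and $x\in(y_-,y_+)$,
\begin{equation}\label{eq:max}
P_x\big(\bX_j\notin(y_-,y_+)\mbox{ for some }j\le n\big)\le\frac{\varphi_{x_0}(x)+2hn}{\varphi_{x_0}(y_-)\wedge\varphi_{x_0}(y_+)} .
\end{equation}

\subsection{Fluctuations of the potential}\label{sec:fluct}

The medium is now random and satisfies $\HM$; in particular it is ergodic. The function $w_h$ is measurable in $\omega$, as a limit of Picard iterates. By uniqueness, it commutes with translations, and reflecting the medium turns it into $x\mapsto-w_h(-x)$. Thus $r_h$ is a stationary field. Taking conditional expectations in \eqref{eq:local} shows that $\rho$ and $r_h$ satisfy
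\begin{equation}\label{eq:ql}
\|\zeta\|\le A,\qquad\big|\zeta(x)-\E[\zeta(x)\,|\,\cF_I]\big|\le Ae^{-\dist(x,I^c)}\quad\mbox{for all bounded open intervals }I,
\end{equation}
with a constant $A$ independent of $h$. The following standard lemma is proved in Appendix~\ref{app:B}.

\begin{lem}\label{lem:fclt}
Let $\zeta$ be a stationary function of the medium satisfying \eqref{eq:ql}, and set $\Sigma(x)=\int_0^x(\zeta-\E\zeta(0))$. Then $\E\sup_{|x|\le L}\Sigma(x)^2\le CA^2L$ for $L\ge1$, the limit $\vs(\zeta)^2=\lim_{L\to+\infty}\E\,\Sigma(L)^2/L$ exists, and $L^{-1/2}\Sigma(L\,\cdot)\Rightarrow\vs(\zeta)\cB$.
\end{lem}

We set
\[
m_h=h^k\,\E[\rho(0)+hr_h(0)],\qquad\vs_h=h^k\,\vs(\rho+hr_h).
\]
Since $\vs(\cdot)$ is a seminorm, $\vs(\rho)=\vs$ and $\vs(r_h)\le C$, these numbers have the expansions stated in Theorem~\ref{thm:fixed}. The fields $u$ and $\chi_h'$ are derivatives of bounded stationary fields, hence centered, so that $m_h=\E\,w_h(0)$. By the reflection rule above, $m_h=0$ under $\HS$.

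\section{Proof of the main theorems}\label{sec:proofs}
\subsection{Proof of Theorem~\ref{thm:fixed} (fixed step)}\label{sec:fixed}

We take $h_0$ so small that Section~\ref{sec:tool} applies and that, thanks to $\HN$, $m_h\ne0$ or $\vs_h>0$ for every $h\le h_0$. From now on in this subsection, $h$ is fixed and the constants may depend on it.

\medskip
\noindent$(a)$ Assume for instance that $m_h>0$. By the ergodic theorem, $\Phi_h(x)/x\to m_h$ as $|x|\to+\infty$. Thus $s(-\infty)>-\infty$ and $s(+\infty)=+\infty$. The martingale $s(\bX_n)$ is bounded below and has a finite limit, so $\bX_n$ converges in $[-\infty,+\infty)$. Since $|\bX_{n+1}-\bX_n|>1$ infinitely often, the limit is $-\infty$.

\medskip
\noindent$(b)$ Write $\ell=\log n$ and $U_n(x)=\Phi_h(\ell^2x)/\ell$. By Lemma~\ref{lem:fclt}, $U_n\Rightarrow U=\vs_h\cB$.

We use the following known description of Brownian paths \cite{Bro86,NP89}. Almost surely, there are points $x_-<0<x_+$ and $x_*\in(x_-,x_+)$ such that:

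\smallskip
\noindent-- $x_*$ is the unique minimizer of $U$ on $[x_-,x_+]$, and $x_\pm$ is the unique maximizer of $U$ between $x_*$ and $x_\pm$;

\noindent-- $U(x_\pm)-U(x_*)>1+\eta$ for some $\eta>0$;

\noindent-- ${\cal A}([x_-,x_+])<1$, where, for an interval $I$ containing $x_*$,
\[
{\cal A}(I)=\sup\{U(y)-U(z):\ z\in I,\ y\mbox{ between }x_*\mbox{ and }z\}.
\]
The variable $\mathfrak m$ is the point $x_*$ associated with $\cB$. By scaling, the point associated with $U$ has the law of $\vs_h^{-2}\mathfrak m$.

By Skorokhod's representation, we may use copies $\omega_n$ of the medium for which $U_n\to U$ locally uniformly, almost surely. We fix such a realization. It suffices to prove that $\bX_n/\ell^2\to x_*$ in probability, the scheme being run in the medium $\omega_n$. Below, ``w.h.p.'' means with probability tending to $1$. Note that w.h.p.\ the first $n$ steps have length at most $\ell$. Let
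\[
J=[\ell^2x_*-\ell,\ \ell^2x_*+\ell],
\]
and for $t\in(0,1+\eta]$ let $I_t\subset(x_-,x_+)$ be the connected component of $x_*$ in $\{U<U(x_*)+t\}$. These intervals shrink to $\{x_*\}$ as $t\to0$.

\smallskip
\noindent{\sc Step 1} (\emph{Confinement}). By \eqref{eq:phi}, $\varphi_{\ell^2x_*}\le n^{o(1)}$ on $J$, and $\varphi_{\ell^2x_*}\ge n^{t'-o(1)}$ at both ends of $\ell^2I_{t'}$. Hence \eqref{eq:max} gives, for $0<t<t'\le1+\eta$,
\begin{equation}\label{eq:confine}
\sup_{x\in J}P_x\big(\bX\mbox{ leaves }\ell^2I_{t'}\mbox{ within }n^t\mbox{ steps}\big)\longrightarrow0 .
\end{equation}

\noindent{\sc Step 2} (\emph{Return to the bottom}). Let $I\subset[x_-,x_+]$ be an interval with endpoints $x_*$ and $y$. Let $\tau$ be the minimum of $n$ and of the exit time from the interior of $\ell^2I$.

Overshoots are negligible. Indeed, if $f$ is $\varphi_{\ell^2y}$ or $s-s(\ell^2x_*\pm\ell)$, then $|f(x+t)|\le n^Ce^{C|t|}$ for $x\in\ell^2I$. So, for $x\in\ell^2I$,
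\begin{equation}\label{eq:over}
E_x\big[|f(\bX_\tau)|;\ \dist(\bX_\tau,\ell^2I)>\ell\big]\le n^{C+1}\sup_{x'}E\big[e^{C|\Delta(x')|};\,|\Delta(x')|>\ell\big]\le Ce^{-c\ell^2}.
\end{equation}
On the $\ell$-neighbourhood of $\ell^2I$ we have $\varphi_{\ell^2y}\le n^{{\cal A}(I)+o(1)}$. The lower bound on $\bP\varphi-\varphi$ in \eqref{eq:phi} and optional stopping yield
\begin{equation}\label{eq:return}
\sup_{x\in\ell^2I}E_x\tau\le n^{{\cal A}(I)+o(1)} .
\end{equation}

Assume for instance that $x_*<0$, and take $I=[x_*,x_+]$. Since ${\cal A}(I)<1$, $\tau<n$ w.h.p.\ under $P_0$. We apply optional stopping to $f(\bX_j)$, where $f=s-s(\ell^2x_*-\ell)$ is non-negative on the $\ell$-neighbourhood of $\ell^2I$. With \eqref{eq:over}, we get
\[
P_0(\bX_\tau\ge\ell^2x_+)\le\frac{f(0)+Ce^{-c\ell^2}}{f(\ell^2x_+)}\le n^{\max_{[x_*,0]}U-U(x_+)+o(1)}\longrightarrow0 .
\]
Therefore, w.h.p., the scheme crosses $\ell^2x_*$, and so visits $J$, before time $n$.

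\smallskip
\noindent{\sc Step 3} (\emph{Localization at time $n$}). Fix $t_0\in(0,\frac12)$. There is $\delta\in(0,\eta\wedge\frac{t_0}6)$ such that
\begin{equation}\label{eq:gap}
{\cal A}(I_t)\le t-3\delta\quad\mbox{for every }t\in[t_0,1+\eta].
\end{equation}
To see this, choose $\delta$ such that $\{U<U(x_*)+3\delta\}\cap[x_-,x_+]\subset I_{t_0/2}$. Let $z\in I_t$ and let $y$ lie between $x_*$ and $z$. If $U(z)\ge U(x_*)+3\delta$, then $U(y)-U(z)\le t-3\delta$. Otherwise $y\in I_{t_0/2}$, and $U(y)-U(z)\le t_0/2\le t-3\delta$.

Let ${\cal S}(t)$ be the statement that, w.h.p., $\bX$ visits $J$ at some time in $[n-n^t,n]$. Step~2 proves ${\cal S}(1)$. We show that ${\cal S}(t)$ implies ${\cal S}(t-\delta)$ when $t\in[t_0,1]$.

By \eqref{eq:confine} and the strong Markov property, w.h.p.\ the scheme stays in $\ell^2I_{t+\delta}$ from its first such visit until time $n$. If this visit occurs at or after $j=\lceil n-n^{t-\delta}\rceil$, there is nothing to prove. Otherwise, $\bX_j$ lies in one of the two parts into which $\ell^2x_*$ cuts $\ell^2I_{t+\delta}$. By \eqref{eq:return} and \eqref{eq:gap}, the truncated exit time from this part has mean at most $n^{t-2\delta+o(1)}$. So w.h.p.\ the exit takes place by time $n$. It must then be through $\ell^2x_*$, which produces a visit to $J$.

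After finitely many iterations, ${\cal S}(t)$ holds for some $t\in(0,t_0)$. By \eqref{eq:confine}, $\bX_n\in\ell^2I_{t_0}$ w.h.p. As $t_0$ is arbitrary, the convergence in law follows.

\smallskip
\noindent{\sc Step 4} (\emph{Second moment}). We return to the law $\P$. Let $M=\lceil\ell^2\rceil$ and $N=\lceil K\ell\rceil$. For $0\le j<N$, let $\xi_j$ be the increment of $\Phi_h$ over the interval $Q_j=(jM,(j+1)M-1)$. By Lemma~\ref{lem:fclt}, $\P(\xi_j\ge11\ell)\ge p>0$ for large $n$. By \eqref{eq:ql}, $\xi_j$ differs by a bounded amount from $\E[\xi_j|\cF_{Q_j}]$, and the latter variables are independent. Thus, for $K$ large,
\[
\P\big(\max_{j<N}\xi_j<10\ell\big)\le(1-p)^{N}\le n^{-9}.
\]
Outside this event, $\varphi_0(NM)\ge cn^{10}$ by \eqref{eq:phi}. The same argument applies to $\varphi_0(-NM)$. Then \eqref{eq:max} gives $\P(\max_{j\le n}|\bX_j|\ge NM)\le Cn^{-9}$. Since $NM\le C\ell^3$ and $\E\max_{j\le n}\bX_j^4\le Cn^4$, the Cauchy--Schwarz inequality completes the proof.\hfill$\Box$

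\subsection{Proof of Theorem~\ref{thm:horizon} (time horizon)}

We argue along a sequence of pairs $(h,T)$, and write $\ve=T^{-1/2}$ and $Y=Y^{h,T}$.

\smallskip
\noindent{\sc Step 1} (\emph{Limit of the potential}). By Lemma~\ref{lem:fclt}, applied to $\rho$ and to $r_h$,
\begin{equation}\label{eq:split}
\Phi_h(x/\ve)=\frac{m_h}{\ve}\,x+\frac{h^k}{\sqrt\ve}\,\beta_{h,\ve}(x),\qquad\beta_{h,\ve}\Rightarrow\vs\cB .
\end{equation}
Indeed, the contribution of $hr_h$ to $\beta_{h,\ve}$ is $O(h)$ in $L^2$, uniformly on compact sets. Assume that $\lambda<+\infty$. Then $\Phi_h(\cdot/\ve)\Rightarrow U$, where $U=\lambda\vs\cB$ in case $(a)$ and $U(x)=\lambda\bar\rho x$ in case $(b)$. By the ergodic theorem and Skorokhod's representation, we may fix a sequence of media along which, locally uniformly in $x$,
\[
\Phi_h(x/\ve)\to U(x),\qquad\ve\int_0^{x/\ve}\frac{e^V}a\to c_+x,\qquad\ve\int_0^{x/\ve}e^{-V}\to c_-x .
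\]
It suffices to show that $Y\Rightarrow Y^U$ along this sequence. Let $g$ be bounded and Lipschitz, and set $g_\ve(x)=g(\ve x)$. By \eqref{eq:Phi} and \eqref{eq:D}, locally uniformly,
\begin{align*}
S_\ve(x):=\ve s(x/\ve)&\longrightarrow S(x):=c_+\int_0^xe^U,\\
f_\ve(x):=\ve^2(G_0g_\ve)(x/\ve)&\longrightarrow f(x):=\frac1D\int_0^xe^{U(y)}\int_0^yg(z)e^{-U(z)}\,dz\,dy .
\end{align*}

\noindent{\sc Step 2} (\emph{Tightness and identification}). Stop $Y$ when it leaves $(-K,K)$. One step of the scheme lasts a time $\ve^2h$. It changes $Y$, $S_\ve(Y)$ and $f_\ve(Y)$ by at most $C_K\,\ve|\Delta|e^{C|\Delta|}$, a quantity whose fourth moment is $O((\ve^2h)^2)$. By the Burkholder inequality and Kolmogorov's criterion, the stopped martingales $S_\ve(Y)$ are tight, with continuous limits. Since $S$ is strictly increasing and the jumps of $Y$ vanish in the limit, the same holds for the stopped processes $Y$.

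Summing the one-step errors of Lemma~\ref{lem:poisson}, we see that $f_\ve(Y_t)-\int_0^tg(Y_r)dr$, stopped at the same time, is a martingale up to an error $O(t\sqrt h+\ve^2h)$. It is bounded in $L^2$ on bounded time intervals. Consequently, if $Y^\infty$ is any limit point,
\[
S(Y^\infty_t)\qquad\mbox{and}\qquad f(Y^\infty_t)-\int_0^tg(Y^\infty_r)\,dr
\]
are martingales up to the exit from $(-K',K')$, for every $K'<K$. By uniform approximation on $[-K,K]$, this extends to every continuous $g$. For $H\in{\cal C}^2$, take $g=Dc_+^2e^{2U}\,H''\circ S$. Then $f=H\circ S-H(0)-H'(0)S$. Hence $S(Y^\infty)$ solves the stopped martingale problem of the operator
\[
Dc_+^2\,e^{2U\circ S^{-1}}\frac{d^2}{dx^2}.
\]
Its coefficient is continuous and positive, so this problem is well posed \cite{SV79}, and its solution is $S(Y^U)$. The process $Y^U$ does not explode, since it is either recurrent or a Brownian motion with drift. Letting $K\to+\infty$ gives $Y\Rightarrow Y^U$. This proves $(b)$, and $(a)$ for finite $\lambda$.

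\smallskip
\noindent{\sc Step 3} (\emph{Beyond the critical horizon}). In case $(a)$, assume that $h^k/\sqrt\ve\to+\infty$. For $\delta>0$, \eqref{eq:phi} and \eqref{eq:split} give
\[
\ve^2\varphi_0(\pm\delta/\ve)\asymp\int_0^{\pm\delta}\!\!\int_0^y\exp\Big(\frac{h^k}{\sqrt\ve}\big(\beta_{h,\ve}(y)-\beta_{h,\ve}(z)\big)\Big)\,dz\,dy .
\]
This tends to $+\infty$ in probability, because $\vs\cB$ is monotone on no interval. By \eqref{eq:max} with $n=\lfloor t/(\ve^2h)\rfloor$, $\P(\sup_{r\le t}|Y_r|\ge\delta)\to0$ for every $t$.

Finally, for $0<\lambda<+\infty$, the process $Y^{\lambda\vs\cB}$ is not a Brownian motion, since it is of order $(\log t)^2$ at large times \cite{Bro86}. The last assertion of $(a)$ follows by passing to subsequences.\hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:multi} (every dimension)}

{\sc Step 1} (\emph{The medium}). Let $v(r)=\sin r-\frac12\sin2r$. The mean of $v'(v'')^2$ over a period is $-\frac34$, so the ratchet density of the one-dimensional medium $(1,v)$ has mean $\frac18$. Let $\vartheta$ be a smooth radial probability density supported in $B(0,\frac12)$. Set $\vartheta_j=\int\cos(jz_1)\vartheta(z)dz$, which is positive for $j=1,2$, and
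\[
v_0(r)=\frac{\sin r}{\vartheta_1}-\frac{\sin2r}{2\vartheta_2},\qquad V_*=v_0(|\cdot|)*\vartheta .
\]
Then $\int v_0(r-z_1)\vartheta(z)dz=v(r)$. The function $V_*$ is radial, and its radial derivative at distance $r\ge1$ is $v'(r)+O(1/r)$.

Consider a Poisson process of balls $B(y,r)$ with intensity $dy\otimes\mu(dr)$ on $\R^d\times[1,+\infty)$, where $\mu([r,+\infty))=e^{-r^\theta}$. Each bounded set meets finitely many balls. If $x$ is covered, set $\tilde V(x)=v_0(|x-y|)$, where $y$ is the centre of the \emph{largest} ball containing $x$. Otherwise set $\tilde V(x)=0$. We define
\[
V=\tilde V*\vartheta .
\]
Property $(i)$ is clear. For $(ii)$, delete the balls which come within distance $1$ of both $A$ and $B$. The restrictions of $V$ to $A$ and $B$ then become independent. A deleted ball has radius at least $\frac12\dist(A,B)-1$, so the probability that there is one is at most $C(1+\diam A)^d\exp(-c\,\dist(A,B)^\theta)$.

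\smallskip
\noindent{\sc Step 2} (\emph{A large ball is a trap}). Apply Proposition~\ref{prop:scale} to the medium $(1,v)$. By uniqueness $w_h$ is periodic, and its mean $m=h^2(\frac18+O(h))$ is positive for $h\le h_0$. We fix such a step; constants may now depend on it. The function $\bar s(r)=\int_{-\infty}^rs'$ is harmonic and satisfies $\bar s(r+2\pi)=e^{2\pi m}\bar s(r)$. Let $\psi=\sqrt{\bar s}$. This function is increasing, $\psi(r)\asymp e^{mr/2}$, and $\log\psi$ is Lipschitz. The ratio $\bP\psi/\psi$ is continuous, periodic, and smaller than $1$ by Jensen's strict inequality. Hence $\bP\psi\le(1-c)\psi$.

Let $(X^*_j)$ be the $d$-dimensional scheme in the potential $V_*$, started from $re$ with $|e|=1$ and $r\ge1$. For $\zeta\in\R^d$ we have $0\le|re+\zeta|-r-e\cdot\zeta\le\min\big(2|\zeta|,\frac{|\zeta|^2}{2r}\big)$. Therefore
\[
|X_1^*|=r-hv'(r)+\sqrt{2h}\,e\cdot Z+{\cal R},\qquad|{\cal R}|\le C\min\Big(1+|Z|,\frac{1+|Z|^2}r\Big).
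\]
It follows that $E\psi(|X_1^*|)\le(1-c+C/r)\psi(r)$. Thus, for every starting point, $E\psi(|X_1^*|)\le\psi(|X_0^*|)+C$. By optional stopping, if $|X^*_0|\le r-K$, the probability that $|X_j^*|\ge r-1$ for some $j\le n$ is at most
\[
\frac{\psi(r-K)+Cn}{\psi(r-1)}\le Ce^{-mK/2}+Cne^{-mr/2}.
\]
We choose constants $K$ and $K'\ge1$ such that this is at most $\frac12$ for all large $n$ and all $r\ge R:=K'\log n$.

Call a ball \emph{big} if its radius is at least $R$. If a big ball $B(y,r)$ meets no other big ball, then $\nabla V=\nabla V_*(\cdot-y)$ on $B(y,r-1)$. Moreover, since $\nabla V$ is bounded, from any point within distance $1$ of $B(y,r)$ one step leads into $B(y,r-K)$ with probability at least $2p$, for some $p>0$ independent of $n$ and of the medium. So, from such a point, there is an event of probability at least $p$, determined by the future noise, on which the following holds: if $B(y,r)$ meets no other big ball, the scheme spends its next $n$ steps in the open ball $B(y,r-1)$.

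\smallskip
\noindent{\sc Step 3} (\emph{Exploration}). We say that a big ball is \emph{discovered} at the first time $j$ at which it lies within distance $1$ of $\bX_j$. Let $\cG_j$ be generated by all balls which are not big, by $Z_1,\dots,Z_j$, and by the big balls discovered up to time $j$. Then $\nabla V(\bX_j)$ is $\cG_j$-measurable. By induction on $j$, conditionally on $\cG_j$ and on the future noise, the undiscovered big balls form a Poisson process. Its intensity is the original one, restricted to the big balls at distance more than $1$ from $\bX_0,\dots,\bX_j$.

Let $\nu_1<\nu_2<\cdots$ be the times at which a discovery occurs. Let $L=\exp(2R^\theta)$, and let $\tau$ be the exit time from $B(0,L)$. We must show that $\P(\tau\le n)\to0$. The intensity of the big balls which meet a given ball of radius $R^2$ is at most
\[
\delta_n=C\int_R^{+\infty}(R^2+r)^d\mu(dr),\qquad\mbox{and }\delta_n\to0 .
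\]
Fix an integer $M$. Each of the following events has probability tending to $0$.

\smallskip
\noindent-- One of the first $n$ steps is longer than $R$. This has probability at most $Cne^{-cR^2}$.

\noindent-- A ball of radius larger than $R^2$ meets $B(0,L+1)$. This has probability at most $C\int_{R^2}^{+\infty}(L+r)^d\mu(dr)$.

\noindent-- Several balls are discovered at one of the times $\nu_1,\dots,\nu_M$. This has probability at most $M\delta_n$, since a Poisson variable $N$ of mean at most $\delta_n$ satisfies $\P(N\ge2)\le\delta_n\P(N\ge1)$.

\noindent-- For some $i\le M$, a single ball is discovered at time $\nu_i$, has radius at most $R^2$, and meets a big ball which is still undiscovered. This has probability at most $M\delta_n$.

\smallskip
Let $N_j$ be the number of balls discovered up to time $j$, and let $\Lambda_j$ be the intensity of the set of big balls within distance $1$ of $\{\bX_0,\dots,\bX_j\}$. Conditionally on $\cG_{j-1}$ and $Z_j$, the increment $N_j-N_{j-1}$ is Poisson with mean $\Lambda_j-\Lambda_{j-1}$. So $\exp(-N_j+(1-e^{-1})\Lambda_j)$ is a martingale with mean $1$, and
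\begin{equation}\label{eq:explore}
\P\big(\exists j:\ N_j\le M,\ \Lambda_j\ge A\big)\le e^{M-A/2}\qquad\mbox{for every }A>0.
\end{equation}
If $\tau\le n$ and the first $n$ steps are at most $R$, the union of the balls $B(\bX_j,R)$, $j<\tau$, contains at least $L/(4R)$ disjoint balls of radius $R$. Then $\Lambda_{\tau-1}\ge cLe^{-R^\theta}\to+\infty$.

Let $A_i\in\cG_{\nu_i}$ be the event that $\nu_i\le n$ and that the balls discovered up to time $\nu_i$ are pairwise disjoint, with radii at most $R^2$. The four estimates above and \eqref{eq:explore} show that
\[
\P(\tau\le n)\le\P(A_M)+o(1).
\]
On $A_i$, consider the largest ball discovered at time $\nu_i$. Conditionally on $\cG_{\nu_i}$, it meets another big ball with probability at most $\delta_n$. If it does not, and if the event described at the end of Step~2 occurs, nothing is discovered during the next $n$ steps. Hence $\P(A_{i+1})\le(1-p+\delta_n)\P(A_i)$, and
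\[
\limsup_{n}\P(\tau\le n)\le(1-p)^{M-1}.
\]
Since $M$ is arbitrary and $L=\exp(2(K'\log n)^\theta)$, this proves $(iii)$.\hfill$\Box$

\appendix
\section{The one-step expansion (proof of Lemma~\ref{lem:weak})}\label{app:A}

Let $w$ be smooth with bounded derivatives of all orders. The function
\[
(x,\eta)\longmapsto E\,{\cal E}_w\big(x,\eta^2b(x)+\eta\sqrt{2a(x)}\,Z\big)
\]
is even in $\eta$. On $\R\times[-1,1]$, each of its derivatives is bounded in terms of the bounds on $w$ and on the medium. Its Taylor expansion in $h=\eta^2$ therefore holds uniformly in $x$, together with two derivatives in $x$.

The coefficient of $h^j$ in the expansion of $\bP f(x)$ is $\frac1{j!}(b(x)\partial_y+a(x)\partial_y^2)^jf(y)|_{y=x}$. Moreover $s_w^{(j+1)}=H_js_w'$, where $H_0=1$ and $H_{j+1}=H_j'+wH_j$. Explicitly,
\begin{align*}
H_1&=w,\qquad H_2=w'+w^2,\qquad H_3=w''+3ww'+w^3,\\
H_4&=w'''+4ww''+3w'^2+6w^2w'+w^4,\\
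H_5&=w''''+5ww'''+10w'w''+10w^2w''+15ww'^2+10w^3w'+w^5 .
\end{align*}
Since $b=-au$, we obtain from \eqref{eq:F}
\begin{equation}\label{eq:exp}
F_h[w]=a(w-u)+\frac{ha^2}2\big(H_3-2uH_2+u^2H_1\big)+\frac{h^2a^3}6\big(H_5-3uH_4+3u^2H_3-u^3H_2\big)+O(h^3).
\end{equation}
At $w=u$, the two brackets are respectively equal to
\[
u''+uu'\qquad\mbox{and}\qquad u''''+2uu'''+10u'u''+u^2u''+6uu'^2 .
\]

\noindent\emph{Multiplicative case.} The term of order $h$ in \eqref{eq:exp} vanishes for $w=u+hw_1$, where
\[
w_1=-\frac a2(u''+uu')=\frac12(a'+b)u'-\frac12(au')' .
\]
This proves the lemma with $\chi_h=-\frac12au'$.

\smallskip
\noindent\emph{Additive case.} Now $a\equiv1$, $u=V'$ and $w_1=-(\frac12u'+\frac14u^2)'$. The derivative of the first bracket at $w=u$ in the direction $w_1$ is $w_1''+uw_1'+3u'w_1$. So the terms of order $h$ and $h^2$ vanish for $w=u+hw_1+h^2w_2$, where
\[
w_2=-\frac12\big(w_1''+uw_1'+3u'w_1\big)-\frac16\big(u''''+2uu'''+10u'u''+u^2u''+6uu'^2\big).
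\]
Write $\equiv$ for equality up to the derivative of a polynomial in $u$ and its derivatives. We have
\[
uw_1'\equiv-u'w_1,\qquad uu'''\equiv-u'u''\equiv0,\qquad u^2u''\equiv-2uu'^2 .
\]
Hence
\[
w_2\equiv-u'w_1-\frac23uu'^2\equiv\frac12uu'^2-\frac23uu'^2=-\frac16V'(V'')^2=\rho .
\]
Thus $hw_1+h^2w_2=h^2\rho+h\chi_h'$ for a polynomial $\chi_h$ of the required form.\hfill$\Box$

\section{Proofs of Lemma~\ref{lem:fclt} and Proposition~\ref{prop:N}}\label{app:B}

{\bf Proof of Lemma~\ref{lem:fclt}.} We may assume that $\zeta$ is centered. Let $\zeta_0=0$ and, for $j\ge1$, let $\zeta_j(x)=\E[\zeta(x)\,|\,\cF_{(x-j,x+j)}]$, in a stationary version. By \eqref{eq:ql}, the field $\zeta_{j+1}-\zeta_j$ is bounded by $CAe^{-j}$. It is centered and has range of dependence $2j+3$. Cut the line into blocks of that length, and apply Doob's inequality separately to the even and to the odd blocks. For $L\ge1$, this gives
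\[
\Big\|\sup_{|x|\le L}\Big|\int_0^x(\zeta_{j+1}-\zeta_j)\Big|\,\Big\|_{L^2(\P)}\le CA(j+1)e^{-j}\sqrt L .
\]
Summing these bounds, we get
\[
\Big\|\sup_{|x|\le L}\Big|\int_0^x(\zeta-\zeta_j)\Big|\,\Big\|_{L^2(\P)}\le CAe^{-j/2}\sqrt L .
\]
The case $j=0$ is the first claim. Each $\zeta_j$ is bounded with finite range of dependence, so it has an asymptotic variance and satisfies the invariance principle (see \cite[Section~20]{Bil68}). The last inequality transfers both properties to $\zeta$ as $j\to+\infty$.\hfill$\Box$

\medskip
\noindent{\bf Proof of Proposition~\ref{prop:N}.} If $\int_0^x\rho$ is uniformly bounded, then clearly $\bar\rho=\vs=0$. For the converse, assume that $\bar\rho=\vs=0$; we use Gordin's decomposition \cite{Gor69}. Let $\xi_j=\int_{j-1}^j\rho$ and ${\cal H}_j=\cF_{(-\infty,j]}$. By $\HM$, $\E[\xi_{j+2}|{\cal H}_j]=0$. Hence
\[
M_n=\sum_{j=1}^n\xi_j+\E[\xi_{n+1}\,|\,{\cal H}_n],\qquad n\ge0,
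\]
is a martingale with stationary increments, which stays at bounded distance from $\int_0^n\rho$. Therefore $\E(M_1-M_0)^2=\vs^2=0$. So $M$ is constant, and $|\int_0^n\rho|\le C$ for all $n\ge0$. By stationarity and the boundedness of $\rho$, the bound extends to every $x\in\R$.\hfill$\Box$

\end{document}
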